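\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[Hot spots under non-negative curvature]{Hot spots on non-negatively curved surfaces with log-concave weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a two-point maximum principle which propagates the maximum of an eigenfunction along weighted geodesics. It holds on every non-negatively curved disc with convex boundary and a log-concave weight, without any upper bound on the curvature or the drift. Three consequences are derived. The lowest antisymmetric Neumann eigenfunction of a reflection symmetric surface has its extrema only on the boundary. In the absence of a weight, a point of maximum modulus of a second Neumann eigenfunction lies either on the boundary or more than a quarter of the diameter away from it, and there is a corresponding gap for every weight. Finally, the first Dirichlet eigenfunction of the Laplacian on such a disc has exactly one maximum point.
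\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the hot spots conjecture in two dimensions in the presence of non-negative curvature and a log-concave weight. Our tool is a maximum principle in two variables, one of which ranges over the surface while the other runs along a curve.

Throughout, $M$ is a smooth compact Riemannian surface diffeomorphic to a closed disc, with distance $d$, diameter $D$ and outer unit normal $\nu$, and $V \in C^\infty(M)$. We assume
\begin{align}\label{eq:standing}
 K \geq 0, \qquad \kappa \geq 0, \qquad \nabla^2 V \geq 0,
\end{align}
where $K$ is the Gauss curvature and $\kappa$ is the geodesic curvature of $\partial M$, counted positive for the Euclidean disc. The operator
\begin{align*}
 L = \Delta - \langle \nabla V, \nabla \,\cdot\, \rangle
\end{align*}
is symmetric with respect to the weight $\rho = e^{-V}$, and $0 = \mu_1 < \mu_2 \leq \dots$ denote the Neumann eigenvalues of $-L$. All eigenfunctions are taken real. Weights are the link between the planar problem and convex bodies of higher dimension. For instance, flattening a convex body in $\R^3$ produces a planar convex domain with a concave weight; see \cite{LR12,D24}.

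We define the \emph{depth} of an interior point $p$ by
\begin{align*}
 a(p) = \frac{1}{\rho(p)} \inf_c \int_c \rho \, ds,
\end{align*}
where $c$ runs through the curves from $p$ to $\partial M$. For constant $\rho$ this is the distance to the boundary. Our first result says that an interior point of maximum modulus is always deep on the scale of the wavelength.

\begin{theorem}\label{thm:gap}
Let $\psi$ be a Neumann eigenfunction of $-L$ with eigenvalue $\mu > 0$, and let $p$ be an interior point with $|\psi(p)| = \max_M |\psi|$. Then
\begin{align*}
 \sqrt{\mu}\, a(p) >
 \begin{cases}
 3/8 & \text{in general},\\
 9/10 & \text{if $\rho$ is concave},\\
 5/4 & \text{if $\rho$ is constant}.
 \end{cases}
\end{align*}
\end{theorem}

The closest earlier result is due to Deng, Jiang and Yang \cite{DJY26}. They treat Euclidean convex domains without a weight, where they obtain the better constant $\pi/\sqrt{3}$ and need no smoothness, rectangles being the only exceptions. We take from them the idea of combining the sharp gradient estimate with a comparison to a cosine, so as to carry the maximum to the boundary. Their barrier is a product in Cartesian coordinates along a straight segment. With a weight, the segment has to be replaced by a curve on whose curvature we have no bound. The two-point principle of Section~\ref{sec:principle} is arranged so that this curvature cancels against the drift.

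The hot spots conjecture of Rauch asserts that eigenfunctions belonging to $\mu_2$ have their extrema on the boundary. In the Euclidean plane it was established for several classes of domains in \cite{BB99,JN00,P02,AB04,JM20}, and it can fail if there are holes \cite{BW99}. Rohleder \cite{R21} characterized the gradients of these eigenfunctions by a variational principle for vector fields. Using the non-negativity of the same quadratic form, OpenAI \cite{O26} proved the conjecture for smooth simply connected planar domains. Extensions to space forms, with a spectral condition on the sphere, and to non-positive curvature are given in \cite{DJYZ26,N26}. On positively curved surfaces interior hot spots do occur; compare Freitas \cite{F02} and Remark~\ref{rem:cigar}. They also occur for starlike domains in $\R^3$ \cite{AB26} and for convex domains of large dimension \cite{D24}, and the latter examples are built from log-concave weights.

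Under the assumptions \eqref{eq:standing} we obtain the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
 \item Let $\rho$ be constant and let $\psi$ be an eigenfunction for $\mu_k$, $k \geq 2$. Each point at which $|\psi|$ is maximal either lies on $\partial M$ or has distance greater than $D/(4(k-1))$ from $\partial M$. In particular, if $k = 2$ and the inradius is at most $D/4$, then $|\psi|$ is maximal only on $\partial M$.
 \item Let $M$ be a planar convex domain of minimal width $w$, and let $\sigma^2$ be the largest eigenvalue of the covariance matrix of the probability measure proportional to $\rho \, dx$. Suppose that $w \leq \frac34 \sigma$, or that $\rho$ is concave and $w \leq \frac27 D$. Then every eigenfunction for $\mu_2$ attains its maximum modulus only on $\partial M$.
 \item Let $M$ and $V$ be invariant under a reflection, and let $\psi$ be an antisymmetric Neumann eigenfunction with the lowest eigenvalue among such functions. Then $\psi$ attains its maximum and its minimum only on $\partial M$.
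\end{enumerate}
\end{theorem}

A reflection is an isometric involution whose fixed point set is an arc $\Sigma$ between two boundary points and which exchanges the two components of $M \setminus \Sigma$. Part (iii) involves no condition on the shape or on the size of $K$ and $V$. For flat domains and constant weight it goes back to Pascu \cite{P02}, see also \cite{BPP04}.

The principle applies to Dirichlet conditions, too. For Euclidean convex domains the next statement follows from the log-concavity of the ground state \cite{BL76}. Our proof uses no concavity property of the eigenfunction.

\begin{theorem}\label{thm:Dirichlet}
The positive first Dirichlet eigenfunction of $-\Delta$ on $M$ attains its maximum at exactly one point.
\end{theorem}

These results fall short of the main open case of the conjecture, that of convex domains in $\R^3$. For those we only locate the hot spots of certain thin plates, see Corollary~\ref{cor:plates}, and Remark~\ref{rem:limits} shows where the method stops. We also do not know whether the conditions on $w$ in Theorem~\ref{thm:main}~(ii) are needed.

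Section~\ref{sec:prel} collects facts on geodesics, the gradient estimate and its equality case. The two-point principle is proved in Section~\ref{sec:principle}, and the three theorems are deduced from it in Section~\ref{sec:hot}.

\section{Preliminaries}\label{sec:prel}

\subsection{Geodesics and eigenvalue bounds}

Since $\kappa \geq 0$, any two points of $M$ are joined by a minimizing geodesic in $M$. Since also $K \geq 0$, the function $\dist(\cdot, \partial M)$ is concave along geodesics, cf.\ \cite[Theorem 1.10]{CG72}. Hence a geodesic issuing from an interior point can meet $\partial M$ only at its end, and does so transversally. We use the first variation formula in the following form. If $c : [0,1] \to M$ is a minimizing geodesic from $y$ to $x$ and $(x_t)_{t \geq 0}$ is a curve in $M$ starting at $x$ with velocity $\xi$, then
\begin{align}\label{eq:first}
 d(x_t, y)^2 \leq d(x,y)^2 + 2 t \langle c'(1), \xi \rangle + o(t).
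\end{align}
If $x \in \partial M$, then $\langle c'(1), \nu \rangle \geq 0$, so that
\begin{align}\label{eq:inward}
 d(x_t, y)^2 \leq d(x,y)^2 + o(t) \qquad \text{for } \xi = -\nu.
\end{align}

A \emph{$V$-geodesic} is a curve $\gamma : [0,\ell] \to M$, $\ell > 0$, of unit speed which satisfies
\begin{align}\label{eq:geodesic}
 \nabla_s \gamma' + \nabla V = (V \circ \gamma)' \, \gamma'.
\end{align}
Up to parametrization, these are the geodesics of the metric multiplied by $\rho^2$. We call $\gamma$ an \emph{exit curve} if $\gamma([0,\ell))$ lies in the interior, $\gamma(\ell) \in \partial M$ and $\gamma'(\ell) = \nu$. The infimum in the definition of $a(p)$ is attained, and every minimizer is an exit curve. Along $\gamma$ we write $\rho(s) = \rho(\gamma(s))$ and
\begin{align*}
 L_\gamma G = \rho^{-1} (\rho G')' = G'' - (V \circ \gamma)' G'.
\end{align*}

Let $j_0 = 2.4048\ldots$ be the first zero of the Bessel function $J_0$. Cheng's argument \cite{C75} gives
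\begin{align}\label{eq:Cheng}
 \sqrt{\mu_k} \leq \frac{2 (k-1) j_0}{D} \quad \text{for constant } \rho, \qquad
 \sqrt{\mu_2} \leq \frac{2\pi}{D} \quad \text{for concave } \rho.
\end{align}
To recall it, put $n = 2$ in the first case and $n = 3$ in the second. In polar coordinates about an interior point, the weighted area element is $r^{n-1} m(r,\varphi) \, dr \, d\varphi$, where $m$, extended by zero beyond the cut locus and the boundary, is non-increasing in $r$. Let $f(r) \geq 0$ be the first Dirichlet eigenfunction of the ball of radius $r_0$ in $\R^n$, with eigenvalue $\lambda$. Then
\begin{align*}
 \int_0^{r_0} (f'^2 - \lambda f^2) \, r^{n-1} m \, dr = - \int_0^{r_0} r^{n-1} f f' \, dm \leq 0.
\end{align*}
For $r_0 < D/(2(k-1))$ there are $k$ disjoint balls of radius $r_0$ with interior centres, and the min-max principle yields \eqref{eq:Cheng}.

\subsection{The gradient estimate and its equality case}

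The assumptions \eqref{eq:standing} are unaffected by scaling the metric. It therefore suffices to consider \emph{normalized eigenfunctions}. By this we mean functions $u \in C^\infty(M)$ with
\begin{align*}
 L u = -u, \qquad \max_M |u| = 1,
\end{align*}
such that either $\partial_\nu u = 0$ on $\partial M$ (the Neumann case), or $u = 0$ on $\partial M$ and $V$ is constant (the Dirichlet case). The following estimate is classical, see \cite{LY80,ZY84}. We give the proof because its formulas are needed afterwards.

\begin{lemma}\label{lem:gradient}
A normalized eigenfunction satisfies $|\nabla u|^2 + u^2 \leq 1$. In particular, if $u(p) = 1$, then
\begin{align}\label{eq:cos}
 u(x) \geq \cos \big( \min \{ d(x,p), \pi \} \big), \qquad x \in M.
\end{align}
\end{lemma}

\begin{proof}
For $b > 1$ let $\theta = \arccos(u/b)$ and $q = 1 - |\nabla \theta|^2$. Then $L\theta = q \cot \theta$, and Bochner's formula gives
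\begin{align}\label{eq:Bochner}
\begin{split}
 L q + 2 \cot \theta \, \langle \nabla \theta, \nabla q \rangle & - \frac{2 |\nabla \theta|^2}{\sin^2 \theta} \, q \\
 & = -2 \big( |\nabla^2 \theta|^2 + K |\nabla \theta|^2 + \nabla^2 V (\nabla \theta, \nabla \theta) \big) \leq 0.
\end{split}
\end{align}
Moreover,
\begin{align}\label{eq:boundary}
 \partial_\nu q = 2 \kappa |\nabla \theta|^2 \geq 0 \qquad \text{on } \partial M.
\end{align}
In the Neumann case this follows by differentiating $\partial_\nu \theta = 0$ along $\partial M$. In the Dirichlet case it follows from $\theta = \pi/2$ and $\Delta \theta = 0$ on $\partial M$. By the maximum principle and Hopf's lemma, $q$ has no negative minimum. Letting $b \to 1$ gives the first claim and shows that $\arccos u$ is $1$-Lipschitz, which implies \eqref{eq:cos}.
\end{proof}

\begin{proposition}\label{prop:rigid}
A normalized eigenfunction is not identically $1$ on any $V$-geodesic contained in the interior of $M$.
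\end{proposition}

\begin{proof}
Let $P = |\nabla u|^2 + u^2$, and let $U$ be the set of interior points near which $P \equiv 1$. On the dense open set $\{|u| < 1\}$ we use $\theta$ and $q$ with $b = 1$. There $q \geq 0$, and $q = 0$ is equivalent to $P = 1$.

\emph{Step 1. If $u = 1$ or $u = -1$ on an open arc of a $V$-geodesic in the interior, then the arc lies in $U$.} We may assume $u = 1$. Near a point of the arc let $t$ be the signed distance to it. By \eqref{eq:geodesic} we have $L t = 0$ on the arc, and by Bochner's formula $\langle \nabla t, \nabla L t \rangle \leq 0$. Thus
\begin{align*}
 (L+1) \cos t = - \sin t \, L t \geq 0.
\end{align*}
By \eqref{eq:cos}, the function $z = u - \cos t$ is non-negative. It satisfies $L z \leq -z \leq 0$ and vanishes on the arc. The strong maximum principle gives $u = \cos t$ locally, and so $P = 1$ there.

\emph{Step 2. $U$ is relatively closed in the interior.} Let $x$ be an interior point in $\overline U$. If $|u(x)| < 1$, then $q(x) = 0$, and the strong maximum principle for \eqref{eq:Bochner} gives $x \in U$. Otherwise we may assume $u(x) = 1$. On $U \cap \{|u| < 1\}$, formula \eqref{eq:Bochner} yields
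\begin{align}\label{eq:parallel}
 \nabla^2 \theta = 0, \qquad K = 0, \qquad \nabla^2 u = - u \, d\theta \otimes d\theta.
\end{align}
Hence $\nabla^2 u(x) = - e \otimes e$ for a unit vector $e$, which we extend to a smooth vector field $E$. Near $x$, the set $\Gamma = \{ E u = 0 \}$ is a smooth curve through $x$. It divides a small neighbourhood into two connected parts, on which $\nabla u \neq 0$ and therefore $|u| < 1$. One of them meets $U$, and $q$ vanishes on that whole part by the strong maximum principle. There $\nabla \theta$ is parallel, so $\theta$ extends smoothly to $\Gamma$ from this side, with $\nabla \theta(x) = \pm e$. As $E u = - \sin \theta \, E \theta$, we find $\theta = 0$ on $\Gamma$ near $x$. Together with $|\nabla \theta| = 1$ and $L \theta = 0$, this shows that $\Gamma$ is a $V$-geodesic on which $u = 1$. Step~1 gives $x \in U$.

\emph{Step 3.} Suppose that the proposition fails. Then $P \equiv 1$ by Steps 1 and 2, and $K \equiv 0$ by \eqref{eq:parallel}. By \eqref{eq:boundary}, $\kappa$ vanishes at the boundary points with $|u| < 1$. Suppose that $|u| = 1$, say $u = 1$, on an open arc of $\partial M$. On this arc $\nabla u = 0$ and $\nabla^2 u(\nu,\nu) = -1$. Thus $\theta$ is smooth up to the arc, which is a level curve of a function with parallel unit gradient, and $\kappa = 0$ there as well. By continuity $\kappa \equiv 0$. This contradicts the Gauss--Bonnet theorem for a disc.
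\end{proof}

\section{A two-point principle along weighted geodesics}\label{sec:principle}

In this section we give two conditions under which the maximum of an eigenfunction spreads along a $V$-geodesic. Put
\begin{align*}
 \Lambda(b) = \frac{2b/\pi}{1 - e^{-2b/\pi}}, \qquad b > 0.
\end{align*}
This function is increasing, and
\begin{align}\label{eq:numbers}
 \Lambda(2) = 1.768\ldots < \tfrac{16}{9}, \qquad \Lambda(\tfrac54) = 1.450\ldots < \tfrac32.
\end{align}

\begin{theorem}\label{thm:propagation}
Let $u$ be a normalized eigenfunction and let $\gamma : [0,\ell] \to M$ be a $V$-geodesic such that $u(\gamma(0)) = 1$ and $\gamma([0,\ell))$ lies in the interior. Then $u = 1$ on all of $\gamma$ under each of the following conditions.
\begin{enumerate}
 \item[(a)] We are in the Neumann case, $\gamma$ is an exit curve, and there are a number $\lambda > \Lambda(\min\{2,\ell\})$ and a positive function $G \in C^1[0,\ell] \cap C^2[0,\ell)$ with
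 \begin{align*}
  L_\gamma G \leq - \lambda G, \qquad G'(\ell) \geq 0.
 \end{align*}
 \item[(b)] The function $u$ is positive at all points of distance less than $\pi/2$ from $\gamma$. Moreover, either $u(\gamma(\ell)) = 1$, or we are in the Neumann case and $\gamma$ is an exit curve.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:rigid}, it follows that neither condition can hold, and this is how the theorem will be used. Its proof rests on the next lemma. The use of parallel variations in the lemma is familiar from coupling methods and from two-point estimates such as \cite{AC13}.

\begin{lemma}\label{lem:contact}
Let $u$ and $\gamma$ be as in the first sentence of Theorem~\ref{thm:propagation}. Let $(x_0,s_0) \in M \times (0,\ell]$ and $R = d(x_0,\gamma(s_0))^2$. Let $F$ be a $C^1$-function near $(R,s_0)$ whose derivative $F_R$ in the first variable is negative, and suppose that
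\begin{align*}
 (x,s) \mapsto u(x) - F \big( d(x,\gamma(s))^2, s \big)
\end{align*}
has a local minimum with value zero at $(x_0,s_0)$. Then the following hold, with all derivatives of $F$ taken at $(R,s_0)$.
\begin{enumerate}
 \item If $s_0 = \ell$ and $\gamma$ is an exit curve, then $F_s \geq 0$.
 \item Let $s_0 < \ell$ and $F \in C^2$, and in the Dirichlet case let $x_0$ be an interior point. Then
 \begin{align}\label{eq:contact}
  L u(x_0) \geq 2 F_R + 4 R F_{RR} - \frac{F_{RR}}{F_R^2} F_s^2 + F_{ss} - (V \circ \gamma)' F_s.
 \end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:inward} we have $d(x_0,\gamma(\ell-t))^2 \leq R + o(t)$. As $F_R < 0$, it follows that $u(x_0) \geq F(R,\ell) - t F_s + o(t)$. Since $u(x_0) = F(R,\ell)$, we obtain $F_s \geq 0$.

(ii) Let $c : [0,1] \to M$ be a minimizing geodesic, possibly constant, from the interior point $y = \gamma(s_0)$ to $x_0$. Put $v = c'(0)$, so that $|v|^2 = R$. Suppose $x_0 \in \partial M$. Then $\langle c'(1), \nu \rangle > 0$. By \eqref{eq:first}, the function $F(d(\cdot,y)^2,s_0)$ increases at a positive rate in the direction $-\nu$, whereas $\partial_\nu u = 0$. This contradicts minimality. Hence $x_0$, and with it all of $c$, lies in the interior.

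Let $T, N$ be a parallel orthonormal frame along $c$ with $T(0) = \gamma'(s_0)$, and write $v = v_T T(0) + v_N N(0)$. Consider a smooth variation $c_\eta$ of $c$ with $c_\eta(0) = \gamma(s_\eta)$. Its energy $E(\eta) = \int_0^1 |c_\eta'|^2 \, dt$ is at least the squared distance between its end points. Therefore
\begin{align}\label{eq:compare}
 u(c_\eta(1)) \geq F(E(\eta), s_\eta), \qquad \text{with equality at } \eta = 0.
\end{align}
In the variations below, $\eta \mapsto c_\eta(1)$ is a geodesic.

First take $s_\eta = s_0$ and the variation field $t N(t)$. Then $E'(0) = 2 v_N$, and the second variation formula together with $K \geq 0$ gives $E''(0) \leq 2$. From \eqref{eq:compare},
\begin{align}\label{eq:NN}
 \langle \nabla u, N \rangle = 2 F_R v_N, \qquad \nabla^2 u(N,N) \geq 2 F_R + 4 F_{RR} v_N^2 \qquad \text{at } x_0.
\end{align}
The field $t T(t)$ gives $\langle \nabla u, T \rangle = 2 F_R v_T$ in the same way. Thus $\nabla u(x_0) = 2 F_R \, c'(1)$.

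Next take $s_\eta = s_0 + \eta$ and the variation field $T(t)$. Now $E'(0) = 0$ and
\begin{align*}
 E''(0) = -2 v_N^2 \int_0^1 K(c(t)) \, dt - 2 \langle \nabla_s \gamma', v \rangle \leq -2 \langle \nabla_s \gamma', v \rangle.
\end{align*}
Hence \eqref{eq:compare} yields
\begin{align}\label{eq:TT}
 2 F_R v_T = F_s, \qquad \nabla^2 u(T,T) \geq -2 F_R \langle \nabla_s \gamma', v \rangle + F_{ss}.
\end{align}
Finally, since $V \circ c$ is convex,
\begin{align}\label{eq:drift}
 - \langle \nabla V, \nabla u \rangle(x_0) = -2 F_R (V \circ c)'(1) \geq -2 F_R \langle \nabla V(y), v \rangle.
\end{align}
We add the inequalities in \eqref{eq:NN}, \eqref{eq:TT} and \eqref{eq:drift}. By \eqref{eq:geodesic} and \eqref{eq:TT},
\begin{align*}
 -2 F_R \langle \nabla_s \gamma' + \nabla V(y), v \rangle = -2 F_R (V \circ \gamma)' v_T = - (V \circ \gamma)' F_s,
\end{align*}
and $4 v_N^2 = 4 R - F_s^2 / F_R^2$. This proves \eqref{eq:contact}.
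\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:propagation}]
The entire function $C(R) = \cos \sqrt{R}$ satisfies $2 C' + 4 R C'' = -C$, and $C' < 0$ on $[0,\pi^2)$. For $R = r^2$ with $0 \leq r \leq \pi/2$ we have
\begin{align}\label{eq:ratio}
 0 < \frac{C''(R)}{C'(R)^2} = \frac{1 - r \cot r}{r^2} \cdot \frac{r}{\sin r} \leq \frac{2}{\pi},
\end{align}
because both factors are positive and increasing in $r$.

(a) After adding a small positive multiple of $\int_0^s \rho^{-1}$ to $G$ and decreasing $\lambda$ slightly, we may assume $G'(\ell) > 0$. For $t > 0$ set
\begin{align*}
 g_t(s) &= \frac{\pi}{2} \log \big( 1 + t G(s) \big), \\
 Z_t(x,s) &= u(x) - \cos \big( \min \{ d(x,\gamma(s)), \pi \} \big) + g_t(s).
\end{align*}
We claim that $Z_t > 0$ on $M \times [0,\ell]$ for all $t > 0$. The assertion then follows by taking $x = \gamma(s)$ and $t \to 0$.

The claim is true for large $t$. If it fails for some $t$, then by continuity there is $t > 0$ with $\min Z_t = Z_t(x_0,s_0) = 0$. Write $g = g_t$, $b = g(s_0) > 0$ and $r = d(x_0,\gamma(s_0))$. Since $u \geq -1$, we have $r < \pi$ and $u(x_0) = \cos r - b$. From \eqref{eq:cos} and $d(x_0,\gamma(0)) \leq r + s_0$ we get $u(x_0) \geq \cos r - s_0$, that is,
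\begin{align*}
 0 < b \leq s_0.
\end{align*}
Moving $x$ from $x_0$ towards $\gamma(s_0)$ along a minimizing geodesic shows that $\sin r \leq |\nabla u(x_0)|$, which is trivial if $r = 0$. Lemma~\ref{lem:gradient} now gives $(\cos r - b)^2 \leq \cos^2 r$, or $b \leq 2 \cos r$. Consequently $r < \pi/2$ and $b \leq \min\{2,\ell\}$.

We apply Lemma~\ref{lem:contact} to $F(R,s) = C(R) - g(s)$. As $g'(\ell) > 0$, part (i) excludes $s_0 = \ell$. Part (ii), the identity $L u(x_0) = b - \cos r$ and \eqref{eq:ratio} give, at $s_0$,
\begin{align*}
 b \geq - L_\gamma g - \frac{2}{\pi} g'^2 = - \frac{\pi}{2} \, \frac{t L_\gamma G}{1 + t G} \geq \frac{\pi \lambda}{2} \big( 1 - e^{-2b/\pi} \big).
\end{align*}
This means $\lambda \leq \Lambda(b) \leq \Lambda(\min\{2,\ell\})$, a contradiction.

(b) Let $G$ solve $L_\gamma G = -1$ with $G(0) = 0$. As a second condition we impose $G(\ell) = 0$ if $u(\gamma(\ell)) = 1$, and $G'(\ell) = 1$ otherwise. Fix $k > 1$, put $\eps = 2(k^2-1)$, and consider
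\begin{align*}
 Q(x,s) = \frac{u(x) \, e^{\eps G(s)}}{\cos \big( k \, d(x,\gamma(s)) \big)} \qquad \text{for } d(x,\gamma(s)) < \frac{\pi}{2k}.
\end{align*}
The numerator has a positive lower bound on this set. Hence $Q$ attains a minimum $t > 0$ at some point $(x_0,s_0)$, and $u(x_0) > 0$. In particular, $x_0$ is an interior point in the Dirichlet case.

Suppose that $t < 1$. By \eqref{eq:cos} we have $Q \geq 1$ for $s = 0$, and also for $s = \ell$ if $u(\gamma(\ell)) = 1$. Lemma~\ref{lem:contact} applies to
\begin{align*}
 F(R,s) = t \, e^{-\eps G(s)} C(k^2 R),
\end{align*}
and its first part excludes $s_0 = \ell$ when $G'(\ell) = 1$. Thus $0 < s_0 < \ell$. At the point of contact $F = u(x_0)$ and $F_s = -\eps G' F$, and \eqref{eq:ratio} gives $F F_{RR} / F_R^2 \leq 1$. Therefore \eqref{eq:contact} implies
\begin{align*}
 -F \geq - k^2 F - \eps^2 G'^2 F + \big( \eps^2 G'^2 - \eps L_\gamma G \big) F = (k^2 - 2) F.
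\end{align*}
This is impossible, since $F > 0$ and $k > 1$. Hence $Q \geq 1$, and in particular $u(\gamma(s)) \geq e^{-\eps G(s)}$. Letting $k \to 1$ completes the proof.
\end{proof}

\section{Application to the hot spots conjecture}\label{sec:hot}

We now verify the conditions of Theorem~\ref{thm:propagation} along shortest curves. For condition (a), the essential observation is that the weight cannot decay too fast along such a curve.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
We may assume that $\mu = 1$, that $u = \psi$ is normalized with $u(p) = 1$, and that $\rho(p) = 1$. Let $\gamma$ be an exit curve realizing $a = a(p)$, and set
\begin{align*}
 y(s) = \frac{1}{a} \int_s^\ell \rho, \qquad \text{so that} \quad y(0) = 1, \quad y(\ell) = 0, \quad y' = - \frac{\rho}{a}.
\end{align*}
Put $\alpha = 1$, $\frac12$ and $0$, respectively, in the three cases of the theorem. We claim that
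\begin{align}\label{eq:decay}
 - a \, y(s) \rho'(s) \leq \alpha \rho(s)^2, \qquad 0 \leq s < \ell.
\end{align}
This is clear if $\rho'(s) \geq 0$, which covers constant $\rho$. Let $\beta = -\rho'(s)/\rho(s) > 0$, and follow the ordinary geodesic with initial data $\gamma(s), \gamma'(s)$. At arc length $t$ the weight on it is at most $\rho(s) e^{-\beta t}$, and at most $\rho(s)(1 - \beta t)$ if $\rho$ is concave. As $\rho$ has a positive lower bound, this geodesic reaches $\partial M$, and the integral of $\rho$ over it is at most $\alpha \rho(s)/\beta$. By the minimality of $\gamma$, this integral is at least $a y(s)$. This proves \eqref{eq:decay}. It follows that $\rho y^{-\alpha}$ is non-decreasing, whence
\begin{align}\label{eq:lower}
 \rho(s) \geq y(s)^\alpha.
\end{align}

Suppose now that the asserted inequality fails. We choose $\lambda$ and a function $H$ as follows.
\begin{align*}
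 \begin{array}{llll}
 \alpha = 1, & a \leq \frac38: & \lambda = \frac{1}{4a^2}, & H(y) = y^{-1/2}; \\[3pt]
 \alpha = \frac12, & a \leq \frac{9}{10}: & \lambda = \frac{16}{9}, & H(y) = J_0 \big( 2 a \sqrt{\lambda y} \big); \\[3pt]
 \alpha = 0, & a \leq \frac54: & \lambda = \frac32, & H(y) = \cos \big( a \sqrt{\lambda} \, y \big).
 \end{array}
\end{align*}
In the last case $\ell = a$, so \eqref{eq:numbers} shows that $\lambda > \Lambda(\min\{2,\ell\})$ in all three cases. Since $\frac{12}{5} < j_0$ and $\frac54 \sqrt{3/2} < \frac{\pi}{2}$, the function $H$ is positive on $(0,1]$. With $I(y) = \int_0^y H$ it satisfies
\begin{align*}
 - y^{2\alpha} H'(y) = \lambda a^2 I(y).
\end{align*}
Define $G$ by $G(0) = H(1)$ and $\rho G' = \lambda a I(y)$. Then $G$ is positive and belongs to $C^1[0,\ell] \cap C^2[0,\ell)$. Moreover, $G'(\ell) = 0$ and $L_\gamma G = -\lambda H(y)$. By \eqref{eq:lower},
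\begin{align*}
 \frac{d}{ds} H(y) = \frac{\lambda a I(y) \rho}{y^{2\alpha}} \geq \frac{\lambda a I(y)}{\rho} = G'.
\end{align*}
Thus $G \leq H(y)$, and $L_\gamma G \leq -\lambda G$. Theorem~\ref{thm:propagation}~(a) gives $u = 1$ on $\gamma$, contrary to Proposition~\ref{prop:rigid}.
\end{proof}

For condition (b) we need to know that a shortest curve does not approach the axis of a reflection.

\begin{lemma}\label{lem:axis}
Let $M$ and $V$ be invariant under a reflection with fixed arc $\Sigma$, and let $p \notin \Sigma$ be an interior point. Then there is an exit curve $\gamma$ starting at $p$ with $\dist(\gamma(s),\Sigma) \geq \dist(p,\Sigma)$ for all $s$.
\end{lemma}

\begin{proof}
The arc $\Sigma$ is both a geodesic and a $V$-geodesic, and it meets $\partial M$ orthogonally. Take a curve realizing $a(p)$ and reflect those parts of it which lie on the other side of $\Sigma$. The result $\gamma$ is again a minimizer, hence an exit curve. If it met $\Sigma$, it would be tangent to $\Sigma$ and thus contained in $\Sigma$, by uniqueness for \eqref{eq:geodesic}. So $\delta(s) = \dist(\gamma(s),\Sigma)$ is positive on $[0,\ell]$.

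Let $L_\gamma G = -1$, $G(0) = 0$ and $G'(\ell) = 1$. It suffices to show that, for each $\eps > 0$, the function $\delta + \eps G$ takes its minimum at $s = 0$. By \eqref{eq:inward} it has no minimum at $\ell$. Suppose that it has one at $s_0 \in (0,\ell)$. Let $c : [0,1] \to M$ be a shortest geodesic from $\Sigma$ to $\gamma(s_0)$, with unit tangent $e$. If $c(0)$ were an end point of $\Sigma$, then $c$, being transversal to $\partial M$, would form an acute angle with $\Sigma$ and would not be shortest. Hence $c$ lies in the interior and $e(0)$ is orthogonal to $\Sigma$.

Write $\gamma'(s_0) = \beta e(1) + N(1)$ with a parallel field $N \perp e$. Consider a variation of $c$ with variation field $t \beta e(t) + N(t)$, whose initial point moves along $\Sigma$ and whose end point is $\gamma(s)$. The length $\bar\delta(s)$ of the varied curve satisfies $\bar\delta \geq \delta$, with equality at $s_0$. The variation formulas and $K \geq 0$ give
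\begin{align*}
 \bar\delta'(s_0) = \langle \gamma', e(1) \rangle, \qquad \bar\delta''(s_0) \leq \langle \nabla_s \gamma', e(1) \rangle.
\end{align*}
Using in turn \eqref{eq:geodesic}, the convexity of $V$ and its symmetry, we obtain
\begin{align*}
 L_\gamma \bar\delta(s_0) \leq - \langle \nabla V(c(1)), e(1) \rangle \leq - \langle \nabla V(c(0)), e(0) \rangle = 0.
\end{align*}
So $L_\gamma(\bar\delta + \eps G) < 0$ at a local minimum of $\bar\delta + \eps G$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $p$ be an interior point of maximum modulus. By Theorem~\ref{thm:gap} and \eqref{eq:Cheng},
\begin{align*}
 \dist(p,\partial M) > \frac{5}{4 \sqrt{\mu_k}} \geq \frac{5 D}{8 j_0 (k-1)} > \frac{D}{4(k-1)}.
\end{align*}

(ii) We first show that $a = a(p) \leq w/2$ for every interior point $p$. There is a chord $\{ p + t e : -t_- \leq t \leq t_+ \}$, $|e| = 1$, with end points on $\partial M$ and $t_- + t_+ \leq w$. After reversing $e$ if necessary, log-concavity gives $\rho(p + t e) \leq \rho(p) \exp(\beta t)$ with some $\beta \geq 0$. If $\beta = 0$, then $a \leq \min\{t_-,t_+\} \leq w/2$. Otherwise $\beta a \leq \exp(\beta t_+) - 1$ and $\beta a \leq 1 - \exp(-\beta t_-)$, so that
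\begin{align*}
 \beta w \geq \log(1 + \beta a) - \log(1 - \beta a) \geq 2 \beta a.
\end{align*}
Affine test functions give $\sqrt{\mu_2} \leq 1/\sigma$. Hence $\sqrt{\mu_2}\, a \leq 3/8$ if $w \leq \frac34 \sigma$. If $\rho$ is concave and $w \leq \frac27 D$, then \eqref{eq:Cheng} gives $\sqrt{\mu_2}\, a \leq 2\pi/7 < 9/10$. In both cases Theorem~\ref{thm:gap} shows that $p$ is not a point of maximum modulus.

(iii) We may assume that $u = \psi$ is normalized. On each component of $M \setminus \Sigma$ it is a ground state for the Dirichlet condition on $\Sigma$ and the Neumann condition on the remaining boundary. By the strong maximum principle and Hopf's lemma, $u$ is positive on one component $M^+$ and negative on the other. Suppose that $u(p) = 1$ at an interior point $p$. Then $p \in M^+$, and $\dist(p,\Sigma) \geq \pi/2$ by \eqref{eq:cos}. Let $\gamma$ be the exit curve from Lemma~\ref{lem:axis}. All points of distance less than $\pi/2$ from $\gamma$ belong to $M^+$. Theorem~\ref{thm:propagation}~(b) gives $u = 1$ on $\gamma$, contrary to Proposition~\ref{prop:rigid}. The statement on the minimum follows by antisymmetry.
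\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dirichlet}]
Let $u \geq 0$ be the normalized first eigenfunction, with $V = 0$, and suppose that $u(p) = u(p') = 1$ for $p \neq p'$. By \eqref{eq:cos}, both points have distance at least $\pi/2$ from $\partial M$. By the concavity of $\dist(\cdot,\partial M)$, the same holds along a minimizing geodesic $\gamma$ from $p$ to $p'$. Thus Theorem~\ref{thm:propagation}~(b) applies, and $u = 1$ on $\gamma$, contrary to Proposition~\ref{prop:rigid}.
\end{proof}

For concave weights, Theorem~\ref{thm:main}~(ii) has the following meaning in three dimensions.

\begin{corollary}\label{cor:plates}
Let $\Omega \subset \R^2$ be a smooth bounded convex domain whose minimal width is at most $\frac27$ of its diameter, and let $h \in C^\infty(\overline\Omega)$ be positive and concave. Let $\psi_\eps$ be a second Neumann eigenfunction of the Laplacian on the convex plate
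\begin{align*}
 \Omega_\eps = \{ (x,z) \in \R^3 : x \in \Omega, \ 0 < z < \eps h(x) \}.
\end{align*}
As $\eps \to 0$, the points at which $|\psi_\eps|$ is maximal accumulate only at the rim $\partial\Omega \times \{0\}$.
\end{corollary}

\begin{proof}
Let $\mu_2$ refer to $M = \overline\Omega$ and $\rho = h$. Test functions independent of $z$ show that the eigenvalue of $\psi_\eps$ is at most $\mu_2$. On any bounded convex domain, the Neumann heat semigroup satisfies $\|\nabla e^{t\Delta} f\|_\infty \leq (2t)^{-1/2} \|f\|_\infty$; this is a special case of \cite[Theorem 6.5]{AGS14}. Hence the functions $\psi_\eps$, normalized by $\max |\psi_\eps| = 1$, are uniformly Lipschitz.

Any sequence $\eps \to 0$ therefore has a subsequence along which the eigenvalues converge to some $\mu \leq \mu_2$, and $\psi_\eps(x,\eps z)$ converges on $\overline{\Omega_1}$, uniformly and weakly in $H^1$, to a function $v(x)$. Passing to the limit in the weak equation, tested with functions of $x$ alone, shows that $v$ is a Neumann solution of $-Lv = \mu v$. Moreover, $\int_\Omega v h = 0$ and $\max |v| = 1$. Thus $\mu = \mu_2$, and $|v| < 1$ in $\Omega$ by Theorem~\ref{thm:main}~(ii). The claim follows from the uniform convergence.
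\end{proof}

\begin{remark}\label{rem:cigar}
The second alternative in Theorem~\ref{thm:main}~(i) does occur for $k = 2$. Consider a smooth metric $dr^2 + f(r)^2 d\varphi^2$, $0 \leq r \leq r_0$, with a fixed concave function $f$ that equals $1$ for large $r$. Non-radial modes have eigenvalues at least $1$, so by \eqref{eq:Cheng} the second eigenfunction $\psi$ is radial when $r_0$ is large. Since $(\psi'^2 + \mu_2 \psi^2)' = -2 (f'/f) \psi'^2$, its modulus is maximal only at the pole. Some condition on the inradius is therefore necessary.
\end{remark}

\begin{remark}\label{rem:limits}
The argument starts from \eqref{eq:cos}, which is available only at an extremum of largest modulus. For this reason, parts (i) and (ii) of Theorem~\ref{thm:main} say nothing about an extremum of smaller modulus. In dimension three there are two directions normal to $\gamma$, and the term $2 F_R$ in \eqref{eq:contact} becomes $4 F_R$. The profile $\cos r$ would then have to be replaced by $J_0(r)$. The corresponding form of \eqref{eq:cos} is false, as the function $\cos x_1$ on a box shows.
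\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS14} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{AC13} B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE 6 (2013), 1013--1024.

\bibitem{AB04} R.~Atar and K.~Burdzy, \emph{On Neumann eigenfunctions in lip domains}, J. Amer. Math. Soc. 17 (2004), 243--265.

\bibitem{AB26} R.~Atar and K.~Burdzy, \emph{A starlike 3-dimensional counterexample to the hot spots conjecture}, arXiv:2610.19908.

\bibitem{BB99} R.~Ba\~nuelos and K.~Burdzy, \emph{On the ``hot spots'' conjecture of J.~Rauch}, J. Funct. Anal. 164 (1999), 1--33.

\bibitem{BPP04} R.~Ba\~nuelos, M.~Pang and M.~Pascu, \emph{Brownian motion with killing and reflection and the ``hot-spots'' problem}, Probab. Theory Related Fields 130 (2004), 56--68.

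\bibitem{BL76} H.~J.~Brascamp and E.~H.~Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{BW99} K.~Burdzy and W.~Werner, \emph{A counterexample to the ``hot spots'' conjecture}, Ann. of Math. 149 (1999), 309--317.

\bibitem{CG72} J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972), 413--443.

\bibitem{C75} S.-Y.~Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem{D24} J.~de Dios Pont, \emph{Convex sets can have interior hot spots}, arXiv:2412.06344.

\bibitem{DJY26} H.~Deng, X.~Jiang and X.~Yang, \emph{Near-boundary rigidity and strict maximum modulus for Neumann eigenfunctions on convex planar domains}, arXiv:2610.18546.

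\bibitem{DJYZ26} H.~Deng, X.~Jiang, X.~Yang and J.~Zou, \emph{Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in two-dimensional space forms}, arXiv:2611.38451.

\bibitem{F02} P.~Freitas, \emph{Closed nodal lines and interior hot spots of the second eigenfunction of the Laplacian on surfaces}, Indiana Univ. Math. J. 51 (2002), 305--316.

\bibitem{JN00} D.~Jerison and N.~Nadirashvili, \emph{The ``hot spots'' conjecture for domains with two axes of symmetry}, J. Amer. Math. Soc. 13 (2000), 741--772.

\bibitem{JM20} C.~Judge and S.~Mondal, \emph{Euclidean triangles have no hot spots}, Ann. of Math. 191 (2020), 167--211; erratum, ibid. 195 (2022), 337--362.

\bibitem{LY80} P.~Li and S.-T.~Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. 36 (1980), 205--239.

\bibitem{LR12} Z.~Lu and J.~Rowlett, \emph{Eigenvalues of collapsing domains and drift Laplacians}, Math. Res. Lett. 19 (2012), 627--648.

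\bibitem{O26} OpenAI, \emph{Strict hot spots and absence of interior critical points on smooth simply connected planar domains}, preprint, September 2026, github.com/openai/math.

\bibitem{P02} M.~Pascu, \emph{Scaling coupling of reflecting Brownian motions and the hot spots problem}, Trans. Amer. Math. Soc. 354 (2002), 4681--4702.

\bibitem{R21} J.~Rohleder, \emph{A new approach to the hot spots conjecture}, arXiv preprint, June 2021.

\bibitem{ZY84} J.~Q.~Zhong and H.~C.~Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A 27 (1984), 1265--1273.

\bibitem{N26} \emph{Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in Riemannian surfaces of nonpositive curvature}, arXiv:2612.20931.

\end{thebibliography}

\end{document}
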